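\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\cx}{\mathcal X}
\newcommand{\ca}{\mathcal A}
\newcommand{\ch}{\mathcal H}
\newcommand{\cm}{\mathcal M}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HL}{H_{\vp,L}(\cx)}
\newcommand{\HT}{\widetilde H_{\vp,L}(\cx)}
\newcommand{\Hat}{H^{M}_{\vp,\mathrm{at}}(\cx)}
\newcommand{\Hmol}{H^{M,\ep}_{\vp,\mathrm{mol}}(\cx)}
\newcommand{\BMO}{\mathrm{BMO}^M_{\vp,L}(\cx)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

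\title{\bf A Short Proof of the Atomic and Molecular Characterizations of
Musielak-Orlicz-Hardy Spaces Associated with Operators
\footnotetext{\hspace{-0.35cm}2020 {\it Mathematics Subject Classification}.
Primary: 42B35; Secondary: 42B30, 42B25, 46E30.\endgraf
{\it Key words and phrases}. Musielak-Orlicz-Hardy space, Davies-Gaffney
estimate, finite propagation speed, atom, molecule, dual space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small{\bf Abstract}\quad Let $\cx$ be a doubling metric measure space, $L$ a
nonnegative self-adjoint operator with Davies-Gaffney estimates, and $\vp$ a
growth function in the uniform reverse H\"older class of order $2/[2-I(\vp)]$.
D.~Yang and S.~Yang characterized the Hardy space $\HL$ by atoms and by
molecules, and identified its dual with a BMO-type space. This paper gives a
short proof of these results, with the same hypotheses and the same ranges of
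parameters. One inhomogeneous reproducing formula is used twice. It writes each
molecule as an explicit sum of atoms, and it shows that a functional bounded on
atoms is bounded on $\HL$. No area function of a molecule has to be estimated,
and neither Carleson measure estimates nor a reproducing formula for BMO
functionals are needed. The characterization by the Poisson area function comes
out of the same proof.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Since the work of Fefferman and Stein \cite{fs}, the real-variable theory of
Hardy spaces has rested on the possibility of passing between square functions,
atoms, molecules \cite{tw} and duality with BMO. Versions of this theory adapted
to an operator $L$ were developed by Duong and Yan \cite{dy}, by Auscher,
McIntosh and Russ \cite{amr}, and by Hofmann and Mayboroda \cite{hm}, among
others. Hofmann et al.\ \cite{hlmmy} treated nonnegative self-adjoint operators
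with Davies-Gaffney estimates, and Jiang and Yang \cite{jy} carried their results
over to Orlicz-Hardy spaces. In another direction, Ky \cite{ky} unified weighted
Hardy spaces and Orlicz-Hardy spaces by means of a growth function $\vp(x,t)$.

D.~Yang and S.~Yang \cite{yy} joined these two lines of research. They defined
$\HL$ by the Lusin area function of the heat semigroup of $L$. Let $n$ be the
doubling exponent of $\cx$, let $q(\vp)$, $i(\vp)$ and $I(\vp)$ be the critical
indices of $\vp$ (see Section \ref{s2}), and put
\begin{equation}\label{kappa}
\kappa:=n\left[\frac{q(\vp)}{i(\vp)}-\frac12\right].
\end{equation}
The central theorem of \cite{yy} states that, if
$\vp\in\mathbb{RH}_{2/[2-I(\vp)]}(\cx)$, then, for all integers $M>\kappa/2$ and
all $\ep>\kappa$,
\begin{equation}\label{main}
\HL=\Hat=\Hmol
\end{equation}
with equivalent quasi-norms. The atomic and molecular series in \eqref{main}
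converge in the dual of a BMO-type space. Thus the theorem includes the duality
\begin{equation}\label{dual}
(\HL)^*=\BMO
\end{equation}
as one of its steps. The purpose of this paper is to give a short and complete
proof of \eqref{main} and \eqref{dual}; see Theorems \ref{tmain} and \ref{tdual}
below.

The proof in \cite{yy} has three long parts. The first decomposes a tent space as
in \cite{cms,russ}, using sets of global density, Whitney coverings and
partitions of unity. The second estimates the area function of an atom and then,
by a double decomposition into annuli, that of a molecule. The third proves
\eqref{dual} along the lines of \cite{hm,hlmmy,jy}. It goes through a resolvent
characterization of BMO, a Carleson measure estimate, a weighted growth estimate
based on dyadic cubes, and a reproducing formula for BMO functionals. Later
extensions, such as \cite{bckyy,sw,lyyy}, also build on the tent space method of
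\cite{cms,russ}.

Our proof is organized around the identity
\begin{equation}\label{key}
f=\Theta(s\sqrt L)f+\int_0^s\Psi(t\sqrt L)^2f\,\frac{dt}t,
\end{equation}
in which every operator moves supports by a distance comparable to its scale at
most. We use it in two ways.

First, let $\beta=L^Mb$ be a molecule and let $s$ be the radius of its ball. One
would like to cut $b$ into annular pieces, but such pieces leave the domain of
$L^M$. In \eqref{key} this obstacle disappears: we cut $b$ in the first term and
$\beta$ in the second. The result is an explicit series of atoms (Proposition
\ref{pmol}). Hence only atoms have to be estimated, and one integral does this
for the heat and the Poisson semigroups together (Lemma \ref{latom}).

Second, let $f$ be a finite sum of atoms and let $s\to\infty$. The first term of
\eqref{key} is then a negligible multiple of a single atom, and the second comes
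from a function supported in a single box. This shows that a functional bounded
on atoms is bounded on $\HL$. Together with the elementary Lemma \ref{lpair}, it
replaces the whole third part described above.

For the tent space we apply the basic covering lemma directly to the balls that
lie more than half inside a level set (Theorem \ref{ttent}). This needs no
maximal function, Whitney covering or change of aperture, and $\cx$ may be
bounded or incomplete.

Several ingredients come from earlier work. The construction of atoms by finite
propagation speed is that of \cite{hlmmy}, and the use of Fourier inversion in
\eqref{wave} goes back to Cheeger, Gromov and Taylor \cite{cgt}. The closest
predecessor of Theorem \ref{ttent} is the short covering proof of Amenta and
Kemppainen \cite{ak}, which uses a wider aperture and the completeness of $\cx$.
We combine their covering with the half-measure selection of Chang and Fefferman
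\cite{cf}. Inhomogeneous reproducing formulae are standard for local Hardy spaces
(see, for example, \cite{kem}). The splitting of classical molecules into atoms
by correcting moments is in \cite{tw}. Our second use of \eqref{key} is in the
spirit of the finite atomic decompositions of \cite{msv,hlmmy}, and Lemma
\ref{lpair} is a variant of the operator identities used for BMO in \cite{hm}. As
far as we know, the decomposition in Proposition \ref{pmol} and the resulting
route to \eqref{main} and \eqref{dual} are new.

No result of \cite{yy} is used. Apart from the spectral theorem and routine real
and functional analysis, we quote three facts, each stated in Section \ref{s2}:
the basic covering lemma, finite propagation speed, and the reverse H\"older
inequality for Muckenhoupt weights. We do not revisit the Carleson measure
characterization or the applications in \cite[Sections 6 and 7]{yy}.

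The paper is arranged as follows. Section \ref{s2} fixes the hypotheses and
collects elementary estimates. Section \ref{s3} contains the tent space
decomposition. In Section \ref{s4} we decompose $\HL$ into atoms and prove
\eqref{dual}. Section \ref{s5} deduces \eqref{main} and the Poisson
characterization.

We end with some conventions. We write $A\ls B$ if $A\le CB$, where $C$ depends
only on $\cx$, $L$, $\vp$ and fixed exponents. Any further dependence is shown by
a subscript, and $A\sim B$ means $A\ls B\ls A$. A function is \emph{supported} in
$E$ if it vanishes almost everywhere outside $E$, and $\chi_E$ is the
characteristic function of $E$. Series may be finite.

\section{Preliminaries}\label{s2}

This section describes the space, the operator and the growth function. These,
and an integer $M>\kappa/2$, are fixed for the rest of the paper.

\subsection{Metric measure spaces}

Let $(\cx,d)$ be a metric space with a Borel regular measure $\mu$. Each open ball
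$B=B(x_B,r_B)$ comes with a specified center and radius, and
$\tau B:=B(x_B,\tau r_B)$. We assume that
\begin{equation}\label{doub}
0<\mu(\tau B)\le C\tau^n\mu(B)<\infty\qquad(\tau\ge1).
\end{equation}
Put $V(x,t):=\mu(B(x,t))$, $U_0(B):=B$ and $U_j(B):=2^jB\setminus2^{j-1}B$ for
$j\ge1$. By \eqref{doub}, $V(x,t)\sim V(y,t)$ when $d(x,y)<t$, disjoint families
of balls are countable, and $\cx$ is separable.

The \emph{basic covering lemma} \cite[Theorem 1.2]{hei} says that a family of
balls with bounded radii has a disjoint subfamily such that each ball $B$ of the
family meets a ball of the subfamily with radius at least $r_B/2$.

Let $\ch:=L^2(\cx\times(0,\infty),d\mu\,dt/t)$. The norms of $L^2(\cx)$ and of
$\ch$ are both denoted by $\|\cdot\|_2$.

\subsection{Assumptions on $L$ and reproducing formulae}

The operator $L$ is nonnegative and self-adjoint on $L^2(\cx)$, and it satisfies
the \emph{Davies-Gaffney estimates}
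\begin{equation}\label{dg}
\|\chi_{E_2}e^{-tL}\chi_{E_1}\|_{2\to2}\le
C\exp\left\{-\frac{\dist(E_1,E_2)^2}{Ct}\right\}
\end{equation}
for all $t>0$ and all closed, hence all measurable, sets $E_1,E_2$. Such an
operator has \emph{finite propagation speed}: there is $c>0$ such that
$\chi_{E_2}\cos(s\sqrt L)\chi_{E_1}=0$ whenever $c|s|<\dist(E_1,E_2)$; see
\cite[Theorem 2]{sik}, \cite{cs} and \cite[Proposition 3.4]{hlmmy}. If $\sigma$
is even and continuous and $\sigma,\widehat\sigma\in L^1(\mathbb R)$, Fourier
inversion therefore gives
\begin{equation}\label{wave}
\|\chi_{E_2}\sigma(t\sqrt L)\chi_{E_1}\|_{2\to2}\le
\int_{|s|\ge\dist(E_1,E_2)/(ct)}|\widehat\sigma(s)|\,ds.
\end{equation}
Call an even Schwartz function $\sigma$ \emph{local} if $\widehat\sigma$ has
compact support in $(-1/c,1/c)$. In that case $\xi^{2k}\sigma(\xi)$ is local too,
and $\sigma(t\sqrt L)$ maps functions supported in $B(x,r)$ to functions
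supported in $B(x,r+t)$.

For a real continuous $\sigma$ with $\int_0^\infty\sigma(\xi)^2\,d\xi/\xi<\infty$,
set $Q_\sigma f(\cdot,t):=\sigma(t\sqrt L)f$. By the spectral theorem,
$Q_\sigma:L^2(\cx)\to\ch$ is bounded. Its adjoint is the weak integral
$Q_\sigma^*F=\int_0^\infty\sigma(t\sqrt L)F(\cdot,t)\,dt/t$.

Choose a nonzero even Schwartz function $\Phi\ge0$ such that $\widehat\Phi$ has
compact support in $(-1/(2c),1/(2c))$, and put
$$\Psi(\xi):=\xi^{2M+2}\Phi(\xi),\qquad
\Theta(\xi):=\int_\xi^\infty\Psi(\eta)^2\,\frac{d\eta}\eta,\qquad
\pi:=Q_\Psi^*.$$
We normalize $\Phi$ so that $\Theta(0)=1$. Since
$\Theta'(\xi)=-\xi^{4M+3}\Phi(\xi)^2$ is odd, $\Theta$ is an even Schwartz
function, and it is local. From now on $\psi$ denotes any of the three functions
$$\psi_h(\xi):=\xi^2e^{-\xi^2},\qquad\psi_P(\xi):=|\xi|e^{-|\xi|},\qquad\Psi.$$
Let $C_\psi^{-1}:=\int_0^\infty\Psi(\xi)\psi(\xi)\,d\xi/\xi$, which is positive,
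and let $\overline{R(L)}$ be the closure of the range of $L$. The spectral theorem
gives
\begin{align}
f&=C_\psi\,\pi Q_\psi f&&(f\in\overline{R(L)}),\label{hom}\\
f&=\Theta(s\sqrt L)f+\pi(\chi_{\{t<s\}}Q_\Psi f)&&(f\in L^2(\cx),\ s>0).
\label{inhom}
\end{align}

\subsection{Growth functions}

Let $\vp:\cx\times[0,\infty)\to[0,\infty)$. Suppose that each $\vp(\cdot,s)$ is
locally integrable, and that each $\vp(x,\cdot)$ is nondecreasing, vanishes only
at $0$ and tends to infinity. We say that $\vp$ has \emph{upper type} $p$ if
$\vp(x,\theta s)\ls\theta^p\vp(x,s)$ for all $x$, $s$ and $\theta\ge1$. It has
\emph{lower type} $p$ if the same holds for $\theta\le1$. For $q,r>1$, we write
$\vp\in\mathbb A_q(\cx)$, respectively $\vp\in\mathbb{RH}_r(\cx)$, if the weights
$w=\vp(\cdot,s)$ satisfy
$$\langle w\rangle_B\,\langle w^{-1/(q-1)}\rangle_B^{q-1}\ls1,
\qquad\text{respectively}\qquad
\langle w^r\rangle_B^{1/r}\ls\langle w\rangle_B,$$
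uniformly in $s>0$ and $B$. Here $\langle\cdot\rangle_B$ is the average over $B$.

We assume that $\vp$ is a \emph{growth function}: it has upper type $1$, has some
positive lower type, and lies in some $\mathbb A_q(\cx)$. Let $I(\vp)$ be the
infimum of its upper types, $i(\vp)$ the supremum of its lower types, and
$q(\vp)$ the infimum of these $q$. We also assume that
$$\vp\in\mathbb{RH}_{2/[2-I(\vp)]}(\cx).$$
The function $\int_0^s\vp(x,\eta)\,d\eta/\eta$ is comparable to $\vp(x,s)$. After
replacing $\vp$ by it, as in \cite{ky}, we may suppose that $\vp(x,\cdot)$ is
continuous and strictly increasing. Below, $p\le1$ denotes a positive lower type
of $\vp$.

Write $\vp(E,s):=\int_E\vp(x,s)\,d\mu(x)$ and
$$\rho(h):=\int_\cx\vp(x,|h(x)|)\,d\mu(x),\qquad
\|h\|_{L^\vp}:=\inf\{\lambda>0:\ \rho(h/\lambda)\le1\}.$$
By the type conditions, $\rho(h)\ls1$ is equivalent to $\|h\|_{L^\vp}\ls1$, and
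$\rho(h_m)\to0$ is equivalent to $\|h_m\|_{L^\vp}\to0$. Moreover,
\begin{gather}
\rho\Big(\sum_j|h_j|\Big)\ls\sum_j\rho(h_j),\label{sub}\\
\vp(B,s)\ls\left[\frac{\mu(B)}{\mu(E)}\right]^q\vp(E,s)
\qquad(E\subset B,\ q>q(\vp)).\label{aq}
\end{gather}
For \eqref{sub}, let $s=\sum s_j$ be a finite sum, add up the inequalities
$(s_j/s)\vp(x,s)\ls\vp(x,s_j)$, and pass to the limit. For \eqref{aq}, apply
H\"older's inequality to $\mu(E)=\int_Ew^{1/q}w^{-1/q}\,d\mu$.

It is convenient to give a piece of $L^2$-size $u$ on a ball $B$ the \emph{cost}
$$\omega(B,u):=\vp\big(B,u\,\mu(B)^{-1/2}\big),\qquad\text{and to put}\qquad
\nu(B):=\frac{\mu(B)^{1/2}}{\|\chi_B\|_{L^\vp}}.$$
Then $\omega(B,\nu(B))=1$ and $\omega(2B,2u)\ls\omega(B,u)$. The next lemma
contains the remaining information on $\vp$ that we need.

\begin{lemma}\label{lcost}
{\rm(i)} If $h$ is supported in $B$, then $\rho(h)\ls\omega(B,\|h\|_2)$.

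{\rm(ii)} If $\sum_j\omega(B_j,u_j)\ls1$, then $\sum_ju_j/\nu(B_j)\ls1$.

{\rm(iii)} For each $\delta>\kappa$ there is $\gamma>0$ such that, for all
$\tau\ge1$,
$$\omega(\tau B,\tau^{-\delta}u)\ls\tau^{-\gamma}\omega(B,u)
\qquad\text{and}\qquad\nu(\tau B)\gs\tau^{-\delta}\nu(B).$$
\end{lemma}

\begin{proof}
(i) We first find an upper type $p_1\le1$ with
$\vp\in\mathbb{RH}_{2/(2-p_1)}(\cx)$. If $I(\vp)=1$, take $p_1=1$. Otherwise put
$r:=2/[2-I(\vp)]$. Combining the $\mathbb A_q$ and $\mathbb{RH}_r$ conditions
gives $\vp^r\in\mathbb A_{r(q-1)+1}(\cx)$, an observation from \cite{jn}. The
\emph{reverse H\"older inequality} \cite[Theorem 1.1]{hpr} states that a
Muckenhoupt weight $v$ satisfies
$\langle v^\theta\rangle_B^{1/\theta}\le C\langle v\rangle_{2B}$, where
$\theta>1$ and $C$ depend only on $\cx$ and on the Muckenhoupt exponent and
constant of $v$. Since $v$ is doubling, $2B$ may be replaced by $B$. Hence
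$\vp\in\mathbb{RH}_{r\theta}(\cx)$, and any $p_1$ slightly larger than $I(\vp)$
will do.

Now let $s:=\|h\|_2\,\mu(B)^{-1/2}$. Integrate
$\vp(x,|h|)\ls\vp(x,s)[1+(|h|/s)^{p_1}]$ over $B$. H\"older's inequality with
exponents $2/(2-p_1)$ and $2/p_1$ gives $\rho(h)\ls\vp(B,s)$.

(ii) Put $\theta_j:=u_j/\nu(B_j)$. The type conditions and $\omega(B,\nu(B))=1$
give $\min\{\theta_j,\theta_j^p\}\ls\omega(B_j,u_j)$. Thus $\theta_j\ls1$, and
then $\theta_j\ls\omega(B_j,u_j)$.

(iii) Choose $q>q(\vp)$ and $p<i(\vp)$ so that $\gamma:=\delta p-n(q-p/2)>0$. By
lower type $p$, \eqref{aq} and \eqref{doub},
$$\omega(\tau B,\tau^{-\delta}u)\ls\tau^{-\delta p}
\left[\frac{\mu(\tau B)}{\mu(B)}\right]^{q-p/2}\omega(B,u)
\ls\tau^{-\gamma}\omega(B,u).$$
For the second inequality, take $u=\nu(B)$ and apply (ii).
\end{proof}

\section{Decomposition in Musielak-Orlicz tent spaces}\label{s3}

In this section we cut a function on $\cx\times(0,\infty)$ into pieces supported
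in \emph{boxes} $T(B):=B\times(0,r_B)$. For $F\in\ch$, let
$$\ca F(x):=\left\{\iint_{d(x,y)<t}|F(y,t)|^2\,
\frac{d\mu(y)\,dt}{V(x,t)\,t}\right\}^{1/2}.$$
By Fubini's theorem, for every measurable $G\subset\cx$,
\begin{equation}\label{fub}
\int_G(\ca F)^2\,d\mu\sim\iint|F(y,t)|^2\,
\frac{\mu(G\cap B(y,t))}{V(y,t)}\,\frac{d\mu(y)\,dt}t.
\end{equation}
In particular, $\|\ca F\|_2\sim\|F\|_2$.

\begin{theorem}\label{ttent}
Let $F\in\ch$ and $\rho(\ca F)<\infty$. There are balls $B_j$ and disjoint sets
$E_j\subset T(B_j)$ such that the functions $F_j:=\chi_{E_j}F$ satisfy
$$F=\sum_jF_j\ \text{ in }\ch\qquad\text{and}\qquad
\sum_j\omega(B_j,\|F_j\|_2)\ls\rho(\ca F).$$
\end{theorem}

\begin{proof}
Suppose first that $F$ vanishes for $t\ge R$. For $k\in\mathbb Z$, put
$O_k:=\{\ca F>2^k\}$ and
$$D_k:=\big\{(y,t):\ t<R,\ \mu(O_k\cap B(y,t))>V(y,t)/2\big\}.$$
These sets decrease in $k$. Their intersection is empty, because $\ca F<\infty$
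almost everywhere. If $t<R$ and $(y,t)$ lies in no $D_k$, then $\ca F=0$ on at
least half of $B(y,t)$. So \eqref{fub} with $G=\{\ca F=0\}$ shows that $F$ is
supported in $\bigcup_k(D_k\setminus D_{k+1})$.

Apply the covering lemma to $\{B(y,t):(y,t)\in D_k\}$. It gives disjoint balls
$\{B_{k,i}\}_i$ from this family with $D_k\subset\bigcup_iT(3B_{k,i})$. Partition
$D_k\setminus D_{k+1}$ into measurable sets $E_{k,i}\subset T(3B_{k,i})$. If
$(y,t)\in E_{k,i}$, then at least half of $B(y,t)$ lies in
$G:=6B_{k,i}\setminus O_{k+1}$. By \eqref{fub},
$$\|\chi_{E_{k,i}}F\|_2^2\ls\int_G(\ca F)^2\,d\mu\ls4^k\mu(B_{k,i}).$$
More than half of $B_{k,i}$ lies in $O_k$, so \eqref{aq} gives
$$\omega(3B_{k,i},\|\chi_{E_{k,i}}F\|_2)\ls\vp(3B_{k,i},2^k)
\ls\vp(B_{k,i}\cap O_k,2^k).$$
By disjointness and lower type $p$, the sum of the right-hand sides is at most
$$\sum_k\vp(O_k,2^k)=\int_\cx\sum_{k:\,2^k<\ca F(x)}\vp(x,2^k)\,d\mu(x)
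\ls\rho(\ca F).$$

For a general $F\ne0$, dominated convergence provides
$0=R_0<R_1<\cdots\to\infty$ with
$\rho(\ca(\chi_{\{t\ge R_m\}}F))\le2^{-m}\rho(\ca F)$. Apply the first case to
each $\chi_{\{R_m\le t<R_{m+1}\}}F$, intersect the resulting sets with
$\{R_m\le t<R_{m+1}\}$, and sum over $m$. The series converges in $\ch$ because
the sets are disjoint.
\end{proof}

\section{The spaces $\HL$ and their duals}\label{s4}

We now introduce the Hardy space, decompose it into atoms and determine its dual.
Put $S_\psi f:=\ca(Q_\psi f)$. This operator is sublinear and bounded on
$L^2(\cx)$. The Lusin area functions of the heat and Poisson semigroups are
$S_L:=S_{\psi_h}$ and $S_P:=S_{\psi_P}$.

\begin{definition}\label{dH}
Let $\HT:=\{f\in\overline{R(L)}:\ \rho(S_Lf)<\infty\}$, with the quasi-norm
$\|f\|_{H_{\vp,L}}:=\|S_Lf\|_{L^\vp}$. Its completion is $\HL$. The space
$H_{\vp,S_P}(\cx)$ is obtained in the same way from $S_P$.
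\end{definition}

\begin{definition}\label{datom}
Let $B$ be a ball of radius $r$, let $u\ge0$ and let $b\in\mathcal D(L^M)$. We call
$L^Mb$ a \emph{$(B,u)$-atom} if, for $0\le k\le M$, the function $L^kb$ is
supported in $B$ and
$$\|(r^2L)^kb\|_2\le r^{2M}u.$$
We call $L^Mb$ a \emph{$(B,u,\ep)$-molecule} if, for $0\le k\le M$ and $j\ge0$,
$$\|(r^2L)^kb\|_{L^2(U_j(B))}\le2^{-j\ep}r^{2M}u.$$
The \emph{cost} of a series of atoms or molecules with data $(B_j,u_j)$ is
$\sum_j\omega(B_j,u_j)$. To such a series we also attach the number
$$\Lambda:=\inf\Big\{\lambda>0:\ \sum_j\omega(B_j,u_j/\lambda)\le1\Big\}.$$
\end{definition}

The $(\vp,M)$-atoms and $(\vp,M,\ep)$-molecules of \cite{yy} are those with
$u=\nu(B)$. A multiple $\lambda\alpha$ of one of them has $u=|\lambda|\nu(B)$, and
so has cost $\vp(B,|\lambda|/\|\chi_B\|_{L^\vp})$. Thus we have only absorbed the
coefficients into the atoms, and $\Lambda$ is the functional used in \cite{yy}.
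Every atom is a molecule, and $\Lambda\ls1$ if and only if the cost is $\ls1$.

\subsection{Atoms and molecules}

All atoms constructed in this paper come from the following lemma.

\begin{lemma}\label{lmake}
Let $0<s\le r_B$. Let $h\in L^2(\cx)$ be supported in $B$, and let $F\in\ch$ be
supported in $B\times(0,s)$. Then $L^M\Theta(s\sqrt L)h+\pi F=L^Mb$, where, for
$0\le k\le M$, the function $L^kb$ is supported in $2B$ and
\begin{equation}\label{fine}
\|(s^2L)^kb\|_2\ls\|h\|_2+s^{2M}\|F\|_2.
\end{equation}
In particular, $L^Mb$ is a $(2B,\,Cs^{-2M}\|h\|_2+C\|F\|_2)$-atom.
\end{lemma}

\begin{proof}
Put $\sigma_k(\xi):=\xi^{2k+2}\Phi(\xi)$ and $b_0:=Q_{\sigma_0}^*(t^{2M}F)$. For
$v\in\mathcal D(L^k)$ we have $Q_{\sigma_0}L^kv=t^{-2k}Q_{\sigma_k}v$. Since $L^k$
is self-adjoint, it follows that
$$L^kb_0=Q_{\sigma_k}^*(t^{2M-2k}F)\qquad(0\le k\le M).$$
In particular, $L^Mb_0=\pi F$. Take $b:=\Theta(s\sqrt L)h+b_0$. The functions
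$\sigma_k$ and $\xi^{2k}\Theta(\xi)$ are local and bounded, and $t<s$ on the
support of $F$. This gives the support condition and \eqref{fine}. For the last
assertion, multiply \eqref{fine} by $(2r_B/s)^{2k}\le(2r_B/s)^{2M}$.
\end{proof}

\begin{lemma}\label{latom}
Every $(B,u)$-atom $a$ satisfies $\rho(S_\psi a)\ls\omega(B,u)$.
\end{lemma}

\begin{proof}
Write $a=L^Mb$ and $\sigma(\xi):=\xi^{2M}\psi(\xi)$, so that
$\psi(t\sqrt L)a=t^{-2M}\sigma(t\sqrt L)b$. We have
$|\widehat\sigma(s)|\ls(1+|s|)^{-2M-2}$. Indeed, $\sigma$ is a Schwartz function
unless $\psi=\psi_P$, and in that case
$\widehat\sigma(s)=2(2M+1)!\operatorname{Re}(1+is)^{-2M-2}$.

Let $j\ge3$ and $R:=2^{j-2}r_B$. A cone with vertex in $U_j(B)$ does not meet
$T(B(x_B,R))$, and $B$ has distance at least $R/2$ from the complement of
$B(x_B,R)$. We use \eqref{fub}, then \eqref{wave} for $t<R$ and the boundedness of
$\sigma$ for $t\ge R$. This gives
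$$\|S_\psi a\|_{L^2(U_j(B))}^2\ls\|b\|_2^2\int_0^\infty t^{-4M}
\min\Big\{1,\frac tR\Big\}^{4M+2}\frac{dt}t\ls2^{-4Mj}u^2.$$
The final bound also holds for $j\le2$, since $\|S_\psi a\|_2\ls u$. As
$2M>\kappa$, parts (i) and (iii) of Lemma \ref{lcost} yield
$$\rho(S_\psi a)\ls\sum_{j\ge0}\omega(2^jB,2^{-2Mj}u)\ls\omega(B,u).\qedhere$$
\end{proof}

\begin{proposition}\label{pL2}
For $f\in\overline{R(L)}$,
$$\rho(S_\psi f)\sim\inf\Big\{\sum_j\omega(B_j,u_j):\ f=\sum_ja_j\text{ in }
L^2(\cx),\ a_j\text{ a }(B_j,u_j)\text{-atom}\Big\},$$
where $\inf\emptyset=\infty$. Any such series of finite cost converges to $f$ in
$\HL$ as well.
\end{proposition}

\begin{proof}
If $f=\sum_ja_j$ in $L^2(\cx)$, then $S_\psi f\le\sum_jS_\psi a_j$ almost
everywhere. By \eqref{sub} and Lemma \ref{latom},
$\rho(S_\psi f)\ls\sum_j\omega(B_j,u_j)$. Applied to the tails of the series, this
also gives the last assertion.

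Conversely, suppose that $\rho(S_\psi f)<\infty$, and write $Q_\psi f=\sum_jF_j$
by Theorem \ref{ttent}. By \eqref{hom}, $f=\sum_jC_\psi\pi F_j$ in $L^2(\cx)$. By
Lemma \ref{lmake}, the terms are $(2B_j,C\|F_j\|_2)$-atoms, so the cost is
$\ls\rho(S_\psi f)$.
\end{proof}

We come to the first use of \eqref{inhom}.

\begin{proposition}\label{pmol}
Let $\ep>\kappa$ and let $\beta$ be a $(B,u,\ep)$-molecule. Then
$\beta=\sum_{j\ge0}a_j$ in $L^2(\cx)$ and in $\HL$, where $a_j=L^Mb_j$ is a
$(2^{j+2}B,C2^{-j\ep}u)$-atom and
\begin{equation}\label{bj}
\|(r_B^2L)^kb_j\|_2\ls2^{-j\ep}r_B^{2M}u\qquad(0\le k\le M).
\end{equation}
Moreover, $\rho(S_L\beta)\ls\omega(B,u)$.
\end{proposition}

\begin{proof}
Write $\beta=L^Mb$, $r:=r_B$ and $\chi_j:=\chi_{U_j(B)}$, and define
$$a_j:=L^M\Theta(r\sqrt L)(\chi_jb)+\pi\big(\chi_{\{t<r\}}Q_\Psi(\chi_j\beta)\big).$$
The operators applied to $\chi_jb$ and $\chi_j\beta$ are bounded on $L^2(\cx)$.
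Hence $\sum_ja_j=\beta$ in $L^2(\cx)$, by \eqref{inhom}. Since $\Psi$ is local,
Lemma \ref{lmake} applies with the ball $2^{j+1}B$ and $s=r$. It shows that $a_j$
is an atom of the stated kind and that \eqref{bj} holds. By Lemma
\ref{lcost}(iii), the series has cost $\ls\omega(B,u)$. The remaining assertions
follow from Proposition \ref{pL2}.
\end{proof}

\begin{corollary}\label{cseries}
{\rm(i)} Let $\ep>\kappa$. A series of $(B_j,u_j,\ep)$-molecules of finite cost
converges in $\HL$, and its sum has quasi-norm $\ls\Lambda$.

{\rm(ii)} Every $f\in\HL$ is the sum in $\HL$ of a series of atoms with
$\Lambda\ls\|f\|_{H_{\vp,L}}$. In particular, finite sums of atoms are dense.
\end{corollary}

\begin{proof}
(i) By \eqref{sub} and Proposition \ref{pmol}, every finite subsum $f$ has
$\rho(S_Lf)$ bounded by a constant times its cost. So the partial sums are Cauchy,
and the estimate follows by homogeneity.

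(ii) Assume that $\|f\|_{H_{\vp,L}}=1$. Write $f=\sum_mf_m$ in $\HL$, with
$f_m\in\HT$ and $\|f_m\|_{H_{\vp,L}}\ls2^{-m}$. Proposition \ref{pL2} expands
$f_m$ into atoms with cost $\ls2^{-mp}$. Merge these expansions into one series,
of cost $\ls1$. Fix a partial sum $f'$ of it. For large $m_0$, the difference
$h:=\sum_{m\le m_0}f_m-f'$ is an $L^2$-convergent sum of atoms not used in $f'$.
By Proposition \ref{pL2}, $\rho(S_Lh)$ is bounded by a constant times the cost of
all the unused atoms. Letting $m_0\to\infty$, we see that the partial sums tend to
$f$.
\end{proof}

\subsection{The dual space}

Fix a ball $B_0$ of radius $1$. For $b\in\mathcal D(L^M)$, put
$$|b|_\ep:=\sup_{j\ge0}2^{j\ep}\sum_{k=0}^M\|L^kb\|_{L^2(U_j(B_0))},\qquad
\cm^\ep:=\{L^Mb:\ |b|_\ep<\infty\}.$$
Every molecule with exponent $\ep$ lies in $\cm^\ep$. Conversely, if
$|b|_\ep<\infty$, then $L^Mb$ is a $(B_0,|b|_\ep,\ep)$-molecule. Let
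$\cm^M_\vp(\cx)$ consist of the linear functionals $g$ on
$\bigcup_{\ep>\kappa}\cm^\ep$ such that $|g(L^Mb)|\ls_{g,\ep}|b|_\ep$ for every
$\ep>\kappa$. Since the operators $L^k$ are closed, such a $g$ satisfies
\begin{equation}\label{cont}
g\Big(\sum_jL^Mb_j\Big)=\sum_jg(L^Mb_j)
\quad\text{if }\sum_j|b_j|_\ep<\infty\text{ for some }\ep>\kappa.
\end{equation}

Put $P_r:=(I-e^{-r^2L})^M$. If $h$ is supported in a ball $B$ of radius $r$, then
\begin{equation}\label{Pmol}
P_rh\ \text{ is a }(B,C_\ep\|h\|_2,\ep)\text{-molecule for every }\ep>0.
\end{equation}
Indeed, $P_rh=L^Mb$ with $b:=(\int_0^{r^2}e^{-sL}\,ds)^Mh$, and
$$r^{-2M}(r^2L)^kb=(I-e^{-r^2L})^k
\Big(r^{-2}\int_0^{r^2}e^{-sL}\,ds\Big)^{M-k}h.$$
The right-hand side is the integral of $e^{-sL}h$ against a measure on $[0,Mr^2]$
of total variation at most $2^k$. So \eqref{dg} gives \eqref{Pmol}. Consequently,
for $g\in\cm^M_\vp(\cx)$, the functional $h\mapsto g(P_rh)$ is given by a locally
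square integrable function, denoted by $P_rg$.

\begin{definition}\label{dbmo}
The space $\BMO$ consists of all $g\in\cm^M_\vp(\cx)$ with
$$\|g\|_*:=\sup_B\nu(B)\|P_{r_B}g\|_{L^2(B)}<\infty.$$
\end{definition}

Thus $\|g\|_*$ is the least constant such that
\begin{equation}\label{bmo}
|g(P_{r_B}h)|\le\|g\|_*\frac{\|h\|_2}{\nu(B)}
\quad\text{for all $B$ and all $h$ supported in $B$}.
\end{equation}

\begin{lemma}\label{lpair}
If $g\in\BMO$ and $a$ is a $(B,u)$-atom, then $|g(a)|\ls\|g\|_*\,u/\nu(B)$.
\end{lemma}

\begin{proof}
Write $a=L^Mb$ and $r:=r_B$. The function
$$\sigma(\xi):=\Big(\frac{\xi^2}{1-e^{-\xi^2}}\Big)^M-\xi^{2M}$$
is an even Schwartz function. By the spectral theorem, $a=P_rh$ with
$h:=a+r^{-2M}\sigma(r\sqrt L)b$.

Let $\{x_i\}_i$ be a maximal $r$-separated subset of $\cx$. The balls
$B_i:=B(x_i,r)$ cover $\cx$, so we can split $h$ into disjointly supported pieces
$h_i$, with $h_i$ supported in $B_i$. Put $\tau_i:=1+d(x_i,x_B)/r$. By
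\eqref{doub}, at most $C\tau^n$ indices have $\tau_i\le\tau$. By \eqref{wave},
$$\|h_i\|_2\ls_K\tau_i^{-K}u\qquad\text{for every }K.$$
Since $B_i\subset\tau_iB\subset2\tau_iB_i$, \eqref{doub} and Lemma
\ref{lcost}(iii) give
$$\nu(B_i)\gs\tau_i^{-n/2}\nu(\tau_iB)\gs\tau_i^{-n/2-2M}\nu(B).$$
Fix $\ep>\kappa$. Moving the center from $x_i$ to that of $B_0$ in \eqref{Pmol}, we
get $P_rh_i=L^Mb_i$ with $|b_i|_\ep\ls_B\tau_i^\ep\|h_i\|_2$. These bounds are
summable, so \eqref{cont} applies. Together with \eqref{bmo} and a large $K$, it
gives
$$|g(a)|\le\sum_i|g(P_rh_i)|\le\|g\|_*\sum_i\frac{\|h_i\|_2}{\nu(B_i)}
\ls\|g\|_*\frac u{\nu(B)}.\qedhere$$
\end{proof}

The second use of \eqref{inhom} now gives the duality.

\begin{theorem}\label{tdual}
Let $\cx$, $L$ and $\vp$ be as in Section \ref{s2}, and let $M>\kappa/2$.

{\rm(i)} For each $g\in\BMO$, there is a unique $\ell_g\in(\HL)^*$ that agrees with
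$g$ on atoms. It agrees with $g$ on all of $\bigcup_{\ep>\kappa}\cm^\ep$, and
$\|\ell_g\|\ls\|g\|_*$.

{\rm(ii)} Each $\ell\in(\HL)^*$ equals $\ell_g$ for a unique $g\in\BMO$, and
$\|g\|_*\ls\|\ell\|$.
\end{theorem}

\begin{proof}
(i) Let $f$ be a finite sum of atoms with $\|f\|_{H_{\vp,L}}\le1$. Then $f=L^Mb$,
where $b$ and $f$ are supported in some ball $B$. By Proposition \ref{pL2},
$\rho(S_\Psi f)\sim\rho(S_Lf)\le1$. For $\tau\ge1$ and $s:=\tau r_B$, formula
\eqref{inhom} reads
$$f=L^M\Theta(s\sqrt L)b+\pi F,\qquad F:=\chi_{\{t<s\}}Q_\Psi f.$$
By Lemma \ref{lmake}, the first term is a $(2\tau B,Cs^{-2M}\|b\|_2)$-atom. Choose
$\delta\in(\kappa,2M)$. Lemmas \ref{lpair} and \ref{lcost}(iii) give
\begin{equation}\label{tail}
|g(L^M\Theta(s\sqrt L)b)|\ls_{b,B}\|g\|_*\,\tau^{\delta-2M}\longrightarrow0
\qquad(\tau\to\infty).
\end{equation}

The function $F$ is supported in $T(2\tau B)$, and $\rho(\ca F)\ls1$. Write
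$F=\sum_jF_j$ by Theorem \ref{ttent}. The remainders $F-\sum_{j\le m}F_j$ are
supported in this same box and tend to $0$ in $\ch$. By Lemma \ref{lmake}, $\pi$
maps them to atoms on the fixed ball $4\tau B$ whose sizes tend to $0$. Lemma
\ref{lpair} therefore shows that $g(\pi F)=\sum_jg(\pi F_j)$. Each $\pi F_j$ is a
$(2B_j,C\|F_j\|_2)$-atom, and their total cost is $\ls1$. By Lemmas \ref{lpair} and
\ref{lcost}(ii),
$$|g(\pi F)|\ls\|g\|_*\sum_j\frac{\|F_j\|_2}{\nu(2B_j)}\ls\|g\|_*,$$
uniformly in $\tau$. With \eqref{tail}, this gives $|g(f)|\ls\|g\|_*$. Finite sums
of atoms are dense, so $\ell_g$ exists and is unique.

Now let $\beta\in\cm^\ep$ with $\ep>\kappa$, and write $\beta=\sum_jL^Mb_j$ by
Proposition \ref{pmol} with $B=B_0$. For $\kappa<\ep'<\ep$, \eqref{bj} and the
support condition give $|b_j|_{\ep'}\ls_\beta2^{j(\ep'-\ep)}$. By \eqref{cont} and
the convergence in $\HL$,
$$g(\beta)=\sum_jg(L^Mb_j)=\ell_g(\beta).$$

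(ii) By Proposition \ref{pmol} and homogeneity, a $(B,u,\ep)$-molecule $\beta$ with
$\ep>\kappa$ satisfies $|\ell(\beta)|\ls\|\ell\|\,u/\nu(B)$. Taking $B=B_0$, we see
that the restriction $g$ of $\ell$ belongs to $\cm^M_\vp(\cx)$. By \eqref{Pmol} and
\eqref{bmo}, $\|g\|_*\ls\|\ell\|$. Finally, $\ell=\ell_g$ and the uniqueness of $g$
both follow from (i).
\end{proof}

\begin{remark}
In \cite[Section 4.2]{yy}, $\ell_g$ is first defined on atoms of a larger order
$\widetilde M$. These are also atoms of order $M$, and their span is dense by
Corollary \ref{cseries} applied with $\widetilde M$. So Theorem \ref{tdual}
contains that formulation. It also identifies the spaces $\BMO$ for different
$M>\kappa/2$.
\end{remark}

\section{Characterizations of $\HL$}\label{s5}

It remains to place the completion $\HL$ inside $(\BMO)^*$. By Theorem
\ref{tdual}, the formula $Jf(g):=\ell_g(f)$ defines a continuous linear map
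$$J:\HL\to(\BMO)^*.$$
For a molecule $\beta$ with exponent $\ep>\kappa$, the functional $J\beta$ is the
evaluation $g\mapsto g(\beta)$. This is how atoms and molecules are regarded as
elements of $(\BMO)^*$.

\begin{definition}
The space $\Hat$ consists of the sums, in $(\BMO)^*$, of series of atoms of finite
cost. The quasi-norm of an element is the infimum of $\Lambda$ over all such series
representing it. For $\ep>\kappa$, the space $\Hmol$ is defined in the same way
with molecules of exponent $\ep$.
\end{definition}

\begin{theorem}\label{tmain}
Let $\cx$, $L$ and $\vp$ be as in Section \ref{s2}, and let $M>\kappa/2$ and
$\ep>\kappa$. Then $J$ is injective, its range is $\Hat=\Hmol$, and
$$\|f\|_{H_{\vp,L}}\sim\|Jf\|_{\Hat}\sim\|Jf\|_{\Hmol}\qquad(f\in\HL).$$
\end{theorem}

\begin{proof}
We begin with injectivity. Write $Q:=Q_{\psi_h}$. For a ball $B$, the set
$W:=B\times(2r_B,4r_B)$ lies in every cone with vertex in $B$. Hence, for
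$h\in\HT$, we have $S_Lh\gs\mu(B)^{-1/2}\|\chi_WQh\|_2$ on $B$, and so
\begin{equation}\label{loc}
\|\chi_WQh\|_2\ls\nu(B)\|h\|_{H_{\vp,L}}.
\end{equation}
Suppose that $Jf=0$, and let $f_m\in\HT$ tend to $f$. By Theorem \ref{tdual}, every
continuous functional on $\HL$ vanishes at $f$. By \eqref{loc}, the sequence
$\chi_WQf_m$ is then Cauchy in $\ch$ and converges weakly to $0$. So it converges
to $0$ in norm. Countably many sets $W$ cover $\cx\times(0,\infty)$, so, after
passing to a subsequence, $Qf_m\to0$ almost everywhere. Two applications of Fatou's
lemma give
$$\rho(S_Lf_l)\le\liminf_{m\to\infty}\rho(S_L(f_l-f_m)).$$
The right-hand side tends to $0$ as $l\to\infty$. Hence $f=0$.

If $f\in\HL$, then Corollary \ref{cseries}(ii) and the continuity of $J$ show that
$Jf\in\Hat\subset\Hmol$, with
$$\|Jf\|_{\Hmol}\le\|Jf\|_{\Hat}\ls\|f\|_{H_{\vp,L}}.$$
Conversely, let $v\in\Hmol$ be the sum of a molecular series of finite cost. By
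Corollary \ref{cseries}(i), the same series converges in $\HL$ to some $f$ with
$\|f\|_{H_{\vp,L}}\ls\Lambda$, and $Jf=v$. Since $J$ is injective, $f$ does not
depend on the series. Taking the infimum gives
$\|f\|_{H_{\vp,L}}\ls\|v\|_{\Hmol}$.
\end{proof}

The proof applies equally to norm convergence and to weak-$*$ convergence of the
series in $(\BMO)^*$. Finally, we record the Poisson characterization from
\cite[Section 5.2]{yy}.

\begin{theorem}\label{tpoisson}
Let $\cx$, $L$ and $\vp$ be as in Section \ref{s2}. Then
$\HL=H_{\vp,S_P}(\cx)$, with equivalent quasi-norms.
\end{theorem}

\begin{proof}
The infimum in Proposition \ref{pL2} does not involve $\psi$. Hence
$\rho(S_Lf)\sim\rho(S_Pf)$ on $\overline{R(L)}$, and the two spaces are completions
of the same space under equivalent quasi-norms.
\end{proof}

\end{document}
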